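# Stabilizers of the Hurwitz action on quasipositive factorizations of 3-braids

Claude

*Autonomous unpublished manuscript*

We use the Birman–Ko–Lee presentation
$$\mathbf B_3=\langle\sigma_0,\sigma_1,\sigma_2\mid\sigma_2\sigma_1=\sigma_1\sigma_0=\sigma_0\sigma_2\rangle,$$
with indices taken mod 3. Put $\delta=\sigma_2\sigma_1$ and $\Delta=\sigma_1\sigma_2\sigma_1$, and let $e:\mathbf B_3\to\mathbb Z$ be the exponent sum. A *quasipositive factorization* of $X\in\mathbf B_3$ is a tuple $(X_1,\dots,X_k)$ of conjugates of $\sigma_1$ with product $X$; thus $k=e(X)$. The *Hurwitz action* of $\mathbf B_k$ on these tuples is generated by the moves $\Sigma_j$, which replace $(X_j,X_{j+1})$ by $(X_jX_{j+1}X_j^{-1},X_j)$.

We shall use the following model. Take a disk $D$, a point $q\in\partial D$, and a smaller circle tangent to $\partial D$ at $q$. Let $Z=\{z_1,\dots,z_k\}$ be points of this circle, numbered counterclockwise from $q$. The segments $qz_j$ identify a factorization with a homomorphism $\rho:\pi_1(D\setminus Z,q)\to\mathbf B_3$, and $\mathbf B_k$ acts as the mapping class group of $(D,Z)$. The *Hurwitz space* $H(X)$ is the covering of the space of $k$-point subsets of the plane whose fiber is the set of quasipositive factorizations of $X$. Its components correspond to the orbits. They are aspherical, and their fundamental groups are the stabilizers.

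Every 3-braid is of the form $X=W\delta^{-p}$, where $p\ge0$ and $W=x_1\dots x_n$ is a word in $\sigma_0,\sigma_1,\sigma_2$. Call $I\subset\{1,\dots,n\}$ *admissible* if the letters $x_j$, $j\notin I$, have product $\delta^p$. In this case
$$W_I=(A_ix_iA_i^{-1})_{i\in I},\qquad A_i=\prod_{j<i,\ j\notin I}x_j,$$
is a quasipositive factorization of $X$. Orevkov [11] proved that every orbit contains some $W_I$, so that $H(X)$ has finitely many components. In [12] he gave a criterion for two factorizations to be equivalent.

These results concern $\pi_0(H(X))$. We extend them to the whole fundamental groupoid by describing all the braids that take $W_I$ to $W_J$. We also show that finiteness persists up to dimension two and no further.

For $P\subset I$, let $\pi_{I,P}\in\mathbf B_k$ be the braid that shifts the factors indexed by $P$ to the first places, unchanged and in the same order, by the moves $\Sigma_j^{-1}$. In the model, the corresponding points pass between $q$ and the other points. A braid $g$ with $gW_I=W_J$ is an *elementary equivalence* if
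$$g=\pi_{J,Q}^{-1}\,b\,\pi_{I,P},\qquad\text{where } I\setminus P=J\setminus Q,\quad |P|\le3,\quad b\in\mathbf B_{|P|}\subset\mathbf B_k .$$
Thus $g$ comes from an equivalence between two factorizations of length at most three.

**Theorem 1.** *Let $X=W\delta^{-p}$, $p\ge0$, be quasipositive. Every orbit contains a factorization $W_I$. Moreover, every braid that takes $W_I$ to $W_J$ is a composition of elementary equivalences $W_I\to W_{I_1}\to\dots\to W_J$.*

The first assertion is [11; Theorem 2]; it will be reproved along the way. Theorem 1 also applies to the factorizations of $W\Delta^{-p}$ in [11; Theorem 1], because $\Delta^{-2}=\delta^{-3}$ and $\Delta^{-1}=\sigma_1\delta^{-2}$.

Let $\Sigma_{ij}$ be the half-twist along the segment $z_iz_j$.

**Corollary 1.** *Let $x_1,\dots,x_k\in\{\sigma_1,\sigma_2\}$. The stabilizer of $(x_1,\dots,x_k)$ is generated by the braids $\Sigma_{ij}$ with $x_i=x_j$ and $\Sigma_{ij}^3$ with $x_i\ne x_j$.*

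*Proof.* These braids clearly fix the tuple. For $p=0$ only one set $I$ is admissible, so Theorem 1 reduces the claim to $k\le3$. The cases $k\le2$ and $x_1=x_2=x_3$ are immediate.

In the remaining case the list contains $s$ and $t^3$, where $s,t$ generate $\mathbf B_3$ and $sts=tst$. In $SL_2(\mathbb Z)$ the elements $s,t^3$ generate $\Gamma_1(3)$, which has index 8. The kernel of $\mathbf B_3\to SL_2(\mathbb Z)$ is generated by $(st^3)^3$. So $\langle s,t^3\rangle$ has index 8 in $\mathbf B_3$. On the other hand, the orbit has at least 8 elements, since its image in the symmetric group consists of all 8 nonconstant triples of transpositions with a given product. ∎

Lönne [8] met this subgroup in the study of families of trigonal curves. He showed that it is the whole stabilizer for alternating words of length at most 6. For longer alternating words the orbits are infinite, and I am not aware of an earlier proof even that the stabilizers are finitely generated. For tuples of transpositions in $S_3$, where the orbits are finite, the stabilizers were found by Birman and Wajnryb [1].

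**Theorem 2.** *The stabilizer of any quasipositive factorization of any 3-braid is finitely presented. Hence $H(X)$ is homotopy equivalent to a CW complex with finite 2-skeleton.*

A relatively minimal genus one Lefschetz fibration over $S^2$ with $k>0$ singular fibers has $k=12d$, and its monodromy is the image in $SL_2(\mathbb Z)$ of $F=(\sigma_1,\sigma_2,\dots,\sigma_1,\sigma_2)$; see [10]. Let $M$ be the group of mapping classes of $(S^2,Z)$ that preserve this monodromy up to conjugation. It has infinite index in the mapping class group [6].

**Corollary 2.** *The group $M$ is finitely presented. It is generated by the $\Sigma_{ij}$ with $j-i$ even and the $\Sigma_{ij}^3$ with $j-i$ odd.*

*Proof.* Let $G$ be the stabilizer of $F$, and let $\hat G$ be the preimage of $M$ in $\mathbf B_k$. Conjugates of $\sigma_1$ inject into $SL_2(\mathbb Z)$, so $\hat G$ consists of the braids that take $F$ to a conjugate of $F$. The kernel $K$ of $\hat G\to M$ is the finitely generated group that pushes the disk $S^2\setminus D$ around $S^2\setminus Z$. It realizes all conjugations of $F$, because the factors of $F$ generate $\mathbf B_3$. Thus $\hat G=GK$ and $\hat G/G\cong PSL_2(\mathbb Z)$. Now apply Corollary 1 and Theorem 2. ∎

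The dimension in Theorem 2 is the best possible.

**Theorem 3.** *The stabilizer of $(\sigma_1,\sigma_2,\sigma_1,\sigma_2,\sigma_1,\sigma_2)$ is not of type $FP_3$. Hence $H(\Delta^2)$ is not homotopy equivalent to a CW complex with finite 3-skeleton.*

**Example.** The bound $|P|\le3$ in Theorem 1 is also the best possible. The triple $(\sigma_2,\sigma_1,\sigma_0)$ is fixed by $\Sigma_2^{-1}\Sigma_1\Sigma_2$, whereas its elementary self-equivalences with $|P|\le2$ have exponent sums divisible by 3.

Charts for 3-braids go back to Kamada [7] and are used in [11]. Ours are preimages of the midpoints of the edges of a tree. Magee and Puder [9] used a complex of such preimages to study stabilizers of maps from surfaces to graphs, and obtained finiteness when no simple closed curve has trivial monodromy. Here such curves do occur, and the main step is to remove them from two-parameter families (Lemma 5).

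## §1. Charts and bands

Let $T$ be the graph whose vertices are the cosets $g\langle\delta\rangle$. Write $o=\langle\delta\rangle$, and join $go$ to $g\sigma_io$ for all $i$. This is the trivalent tree of $\mathbf B_3/\langle\delta^3\rangle=\mathbb Z_3*\mathbb Z_2$. We have $\sigma_i^{-1}o=\sigma_{i-1}o$, and the edges at each vertex are cyclically ordered by $i$.

The stabilizer of an edge is conjugate to $\langle\Delta\rangle$, and its pointwise stabilizer is $\langle\delta^3\rangle$. An element of exponent sum 1 that moves $go$ to a neighbour is one of the $g\sigma_ig^{-1}$. It translates by 1 along a line through $go$, its *axis*.

Fix $W$, $p$, and a quasipositive factorization $\rho$ of $X=W\delta^{-p}$. Mark points $w_1,\dots,w_n$ on $\partial D$, counterclockwise from $q$. We call the $z_j$ *branch points*.

A *chart* is a compact 1-manifold $\Gamma\subset D$ with boundary $Z\cup\{w_1,\dots,w_n\}$, together with a labelling. The labelling assigns a vertex of $T$, $\rho$-equivariantly, to each component of the preimage of $D\setminus\Gamma$ in the universal cover of $D\setminus Z$. We require that:

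- the labels on the two sides of a lifted component of $\Gamma$ are adjacent, so that this component *carries* an edge of $T$;
- along the lift of $\partial D$ from the base point, the labels are $o,\ x_1o,\ x_1x_2o,\dots$

A component of $\Gamma$ is either a *loop* or an *arc*. An arc is a *chord*, a *ray*, or a *nucleon* if respectively zero, one, or two of its ends are branch points. A loop is *trivial* if it encloses no branch point, and *essential* otherwise. Trivial loops can be erased, innermost first. A chart without them is *reduced*. The *height* $h(\Gamma)$ is the number of essential loops.

A *band* is an embedded path $\beta$ in the interior of $D\setminus Z$ that meets $\Gamma$ exactly in its two ends, such that a lift of $\beta$ joins lifted components carrying the same edge of $T$. Surgery along $\beta$ gives a chart $\Gamma_\beta$. It has a dual band, surgery along which restores $\Gamma$. For disjoint bands we write $\Gamma_{\beta\gamma}$, and so on.

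A *self-band* has both ends on one component. If its ends lie on the same side, the surgery splits off a loop. If they lie on opposite sides, the component is a ray or a nucleon and no loop appears. In either case a self-band of an arc forms a *cycle* with the segment between its ends. We shall often use the following observation.

$(*)$ *Surgery along a band from a nucleon to another component creates no loop. If the other component is a loop, this loop disappears.*

**Lemma 1.** (a) *Let $\Theta$ be the union of a chart $\Gamma$ and some disjoint bands. Let $K$ be a component of $\Theta$ that misses $\partial D$ and has a branch point on its outer boundary. Then any embedded path in the complement of $\Theta$ from the outer side of $K$ to $\Gamma\setminus K$ can be made a band by winding its initial part around $K$.*

(b) *An innermost loop of a reduced chart encloses $3d$ nucleons, where $d\ge1$.*

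(c) *If a self-band joins opposite sides of an arc, then its cycle encloses one end of the arc and $j$ other nucleons, where $j\equiv1\pmod 3$.*

*Proof.* (a) Walk around $K$ on the outside, in the universal cover. The vertex label is constant. The edge carried by the adjacent piece of $\Gamma$ does not change when we pass along a band. At a branch point it changes from $[go,g\sigma_io]$ to $[go,g\sigma_{i-1}o]$, for a suitable fixed direction of the walk. So all three edges at $go$ occur.

(b), (c) The exponent sum of the monodromy along a simple closed curve is the number of branch points it encloses. The monodromy of a loop fixes an edge pointwise, so this number is divisible by 6. In (c) the monodromy preserves an edge, so $2j+1$ is divisible by 3. ∎

The next lemma adapts a standard argument on arc complexes; see [5; §7].

**Lemma 2.** *Let $K_1,\dots,K_r$ be components of $\Theta$ as in Lemma 1(a). Let $A$ be a union of components of $\Gamma$, disjoint from the $K_i$ and adjacent to each region of $D\setminus\Theta$ that surrounds some $K_i$. Let $L$ be the following simplicial complex. Its vertices are the bands in the complement of $\Theta$ from the outer side of some $K_i$ to $A$. Its simplices are the sets of disjoint bands starting on different $K_i$. Then $L$ is $(r-2)$-connected.*

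*Proof.* We take all paths piecewise linear and use induction on $r$. For $r=1$ the complex is nonempty by Lemma 1(a).

Let $L'\subset L$ be spanned by the bands that do not start on $K_1$. The link of any other vertex $a$ lies in $L'$. It is the complex associated with $\Theta\cup a$ and $K_2,\dots,K_r$, so it is $(r-3)$-connected. Hence the pair $(L,L')$ is $(r-2)$-connected, and it suffices to contract any finite subcomplex of $L'$ in $L$.

Fix a generic band $a$ from $K_1$. Among the bands of the subcomplex, let $b$ be the first one met by $a$. Take a parallel copy of $b$ on the side from which $a$ arrives, and push it along $a$ over $K_1$; call the result $b'$. Let $c$ follow $a$ from $K_1$ almost up to $b$, and then run to $A$ between $b$ and $b'$. Make $b'$ and $c$ into bands by Lemma 1(a).

The band $c$ is adjacent in $L$ to $b$ and $b'$. Both $c$ and $b'$ are adjacent to all neighbours of $b$ in the subcomplex. So we may replace $b$ by $c$ and then by $b'$, by a homotopy. This lowers the number of intersections with $a$. After finitely many steps the subcomplex lies in the star of $a$. ∎

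## §2. The complex of charts

Call a band *trivial* if it or its dual joins a trivial loop to another component. Surgery along a trivial band does not change the chart, up to isotopy and trivial loops. We define a 2-complex $\mathcal X$ as follows.

- Its vertices are the charts, up to isotopy and erasing of trivial loops.
- Its edges are the pairs $(\Gamma,\beta)$ with $\beta$ nontrivial, up to isotopy and erasing of trivial loops disjoint from $\beta$. Such an edge goes from $\Gamma$ to $\Gamma_\beta$, and the dual band gives the inverse edge. A trivial band stands for a constant path.
- Two disjoint bands on a chart give a *square* $(\Gamma;\beta,\gamma)$, with corners $\Gamma,\Gamma_\beta,\Gamma_{\beta\gamma},\Gamma_\gamma$. We attach a 2-cell along its boundary, unless this boundary is already null-homotopic in the 1-skeleton.

**Lemma 3.** *The complex $\mathcal X$ is nonempty, connected and simply connected.*

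*Proof.* Let $S$ be $D$ with small open disks around the branch points removed. Consider the $\rho$-equivariant maps from the universal cover of $S$ to $T$ with the following boundary behaviour. On $\partial D$ they follow the path $o,x_1o,\dots$ in a fixed way, crossing the midpoints of the edges at the points $w_i$. On each small circle they move uniformly along the axis of its monodromy. Such maps exist, and geodesic interpolation in $T$ shows that they form a contractible space.

If a map is smooth near the preimage of the midpoints and transverse to them, then this preimage, extended radially to $Z$, is a chart. Every chart arises in this way. Two maps with the same chart are joined, by interpolation, through maps with this chart. Isotopies, erasing of trivial loops, and surgeries are realized by paths of maps.

Near the preimage of the midpoints, a map is locally a real function, and the chart is its zero set. So we may use general position for families of functions. In a generic one-parameter family, the zero set changes by isotopy, by the birth or death of a small circle, or by passing a saddle, which is a surgery along a band. Hence $\mathcal X$ is connected.

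Now realize a closed edge path by a loop of maps, and extend it to a generic family over a disk. At finitely many parameters the zero set has either two Morse singularities or one cusp. A small circuit around such a parameter gives:

- a square, if there are two saddles;
- an edge followed by its inverse, or a constant path, if one of the two singularities is an extremum;
- a constant path in the case of a cusp, because the band involved is trivial.

So the edge path is null-homotopic. ∎

Call a band on a reduced chart *horizontal* if it touches no loop and its surgery creates none. Call it *descending* if it joins a loop to another component. A horizontal band preserves the set of loops, and a descending band lowers the height.

**Lemma 4.** *Consider an edge or a 2-cell of $\mathcal X$, and any of its corners of maximal height. The cell can be represented by a reduced chart at this corner, with bands each of which is horizontal or descending.*

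*Proof.* We first show that the boundary of a square is null-homotopic in the 1-skeleton if one of its bands is trivial at a corner of maximal height. Passing to a neighbouring corner if necessary, we may assume that $\beta$ joins a trivial loop $C$ to another component and lies outside $C$. There are three cases.

- The band $\gamma$ lies inside $C$ or has both ends on $C$. By maximality, surgery along $\gamma$ produces only trivial loops. Then all four sides are constant.
- The band $\gamma$ lies outside $C$ and misses it. Then the two $\beta$-sides are constant and the two $\gamma$-sides coincide.
- The band $\gamma$ lies outside $C$ and has one end on it. Then the two sides at $\Gamma$ are constant. The other two both come from the band that runs along $\beta$, across $C$, and along $\gamma$, in the chart with $C$ erased.

So the bands are nontrivial at the chosen corner. A band whose surgery splits off a loop is either trivial or raises the height, so there is no such band. It follows that the bands touch no trivial loop, and we may erase these loops. Each band is then horizontal or descending. ∎

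Let $\mathcal X_N$ be the subcomplex of cells all of whose corners have height at most $N$.

**Lemma 5.** *For $N\ge1$, the complex $\mathcal X_{N-1}$ is a retract of $\mathcal X_N$. Consequently $\mathcal X_0$ is nonempty, connected and simply connected.*

*Proof.* The last assertion follows from the first and Lemma 3, since any path or disk in $\mathcal X$ lies in some $\mathcal X_N$. We construct the retraction on the cells that have a corner $\Gamma$ of height $N$, represented as in Lemma 4.

**Vertices.** A *tether* of $\Gamma$ is a band from a nucleon to a loop. By Lemmas 1(b) and 2, the tethers form a simply connected complex $L$. By $(*)$, surgery along any simplex of $L$ lowers the height.

Send a vertex $a$ of $L$ to $\Gamma_a$, and an edge $\{a,b\}$ to the path $\Gamma_a,\Gamma_{ab},\Gamma_b$. The image of the boundary of a triangle $\{a,b,c\}$ is filled by three squares meeting at $\Gamma_{abc}$. Therefore any two vertices $\Gamma_a,\Gamma_b$ are joined in $\mathcal X_{N-1}$ by a *distinguished* homotopy class of paths, and these classes are closed under composition.

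If $a$ and $a'$ are isotopic tethers, the distinguished class is trivial. Indeed, when they are close to each other they have a common neighbour $b$, and the paths to $\Gamma_b$ consist of the same edges. Moreover, a homeomorphism of $(D,Z)$ that preserves a reduced chart and is isotopic to the identity is isotopic to it through homeomorphisms preserving the chart. So the distinguished classes do not depend on the representative $\Gamma$.

We send $\Gamma$ to any one of the vertices $\Gamma_a$. All paths below are understood to be completed by distinguished paths.

**Edges.** Consider an edge $(\Gamma,\beta)$. An *island* is a component of the union of a chart and the given bands that consists only of nucleons and bands. Each island of $\Gamma\cup\beta$ has a branch point on its outer boundary. We claim:

$(**)$ *If $C$ is an innermost loop of $\Gamma$, then at least two islands of $\Gamma\cup\beta$ border the region adjacent to $C$ from the inside.*

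There are $3d$ nucleons inside $C$. So the claim is clear unless $\beta$ is a self-band of one of them. In that case its cycle encloses $j\equiv1\pmod3$ nucleons. Then $3d-1-j\ge1$ further nucleons lie outside the cycle, which proves $(**)$.

Call a tether *suitable* if it misses $\beta$ and starts on the outer side of an island. Choose a suitable tether $a$.

- If $\beta$ is horizontal, then $a$ is also a suitable tether for the inverse edge. We send $(\Gamma,\beta)$ to the edge $\Gamma_a,\Gamma_{a\beta}$.
- If $\beta$ is descending, we send $(\Gamma,\beta)$ to the path $\Gamma_a,\Gamma_{a\beta},\Gamma_\beta$.

These paths lie in $\mathcal X_{N-1}$ by $(*)$. Their homotopy classes do not depend on $a$. Indeed, by $(**)$ and Lemma 2, it suffices to compare disjoint suitable tethers $a,b$ from different islands. For these the homotopy is given by the squares $(\Gamma_a;b,\beta)$ and $(\Gamma_b;a,\beta)$, together with $(\Gamma_\beta;a,b)$ in the descending case. All these squares lie in $\mathcal X_{N-1}$.

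**Squares.** We must show that the boundary of $(\Gamma;\beta,\gamma)$ is sent to a null-homotopic loop. It suffices to find a band $a$ with the following properties: it misses $\beta$ and $\gamma$, it starts on the outer side of an island of $\Gamma\cup\beta\cup\gamma$, and it is a tether at every corner of height $N$.

Such a band may be used for all sides that are not in $\mathcal X_{N-1}$. Each remaining side spans a square with $a$, and this square lies in $\mathcal X_{N-1}$ by $(*)$. So the image of the boundary is homotopic to the boundary of $(\Gamma_a;\beta,\gamma)$, which is a square in $\mathcal X_{N-1}$.

Let $C$ be an innermost loop of $\Gamma$.

*Case 1. The band $\gamma$ is descending and $h(\Gamma_{\beta\gamma})<N$.* The band $\gamma$ touches at most one of the islands in $(**)$. If it divides the region inside $C$, both parts are adjacent to $C$. So Lemma 1(a) gives a band $a$ from another of these islands to $C$. The only possible corner of height $N$ besides $\Gamma$ is $\Gamma_\beta$, with $\beta$ horizontal, and $a$ is a tether there too.

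*Case 2. The band $\gamma$ is descending and $h(\Gamma_{\beta\gamma})=N$.* Then $\beta$ is descending as well, since otherwise $\gamma$ would be descending on $\Gamma_\beta$. The second surgery must split off a loop, so both bands join the same loop $E$ to the same component $K$. The chart $\Gamma_{\beta\gamma}$ has a loop $E'$ made of a segment $E_1$ of $E$, a segment of $K$, and one side of each band. The situation is symmetric in $(\Gamma,E)$ and $(\Gamma_{\beta\gamma},E')$.

Consider the side of $E$ not containing the bands, and the side of $E'$ not containing the dual bands. They are disjoint, so one of them is the interior of its loop. By symmetry, assume it is the interior of $E$.

If there are loops inside $E$, take a tether inside an innermost one. Otherwise take a tether from a nucleon inside $E$ to $E_1$. In either case it is a tether of both $\Gamma$ and $\Gamma_{\beta\gamma}$.

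*Case 3. Both bands are horizontal, and they are not both self-bands of one nucleon.* By Lemma 4, all four corners have the same loops. Let $K$ be an island bordering the region adjacent to $C$ from the inside. It has at most one cycle. We check that it has a branch point on its outer boundary.

This is clear if $K$ is a tree, and it follows from Lemma 1(c) if the cycle comes from a self-band. Otherwise $\beta$ and $\gamma$ join the same two nucleons. If all four branch points of $K$ were inside the cycle, then the cycle would give a new loop of $\Gamma_{\beta\gamma}$, which is impossible. So Lemma 1(a) gives the required band from $K$ to $C$.

*Case 4. Both bands are horizontal self-bands of one nucleon $\nu$.* If $\nu$ is outside $C$, take any tether inside $C$. Otherwise let $\nu'$ be another nucleon inside $C$. The boundary of the region of $D\setminus(\nu\cup\beta\cup\gamma)$ containing $\nu'$ contains a cycle. Hence it contains a segment of $\nu$ lying between the ends of one of the bands, say $\beta$.

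Join $\nu'$ to this segment by a band $\eta$ that misses $\beta$ and $\gamma$. The three bands span a cube, and by $(*)$ all its corners have the same loops. The band $\eta$ is not a self-band on $\Gamma$, $\Gamma_\beta$ or $\Gamma_\gamma$, and $\beta$ is not a self-band on $\Gamma_\eta$. So the five other faces of the cube fall under Case 3. Their boundaries are sent to null-homotopic loops, and therefore so is the boundary of $(\Gamma;\beta,\gamma)$. ∎

## §3. Proof of Theorem 1

In this section charts have no loops, and all edges belong to $\mathcal X_0$. The *level* of a chart is its number $r$ of nucleons. Since $n-k=2p$, a count of endpoints shows that there are $r+p$ chords. So if $r\ge1$, every region is adjacent to a chord.

An *anchor* is a band from a nucleon to a chord. Surgery along it lowers the level by one. Anchors exist when $r\ge1$, by Lemma 1(a). Thus there is a chart of level 0.

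Call an edge *simple* if its band or the dual band joins a nucleon to another component. The only edges that change the level are the anchors and their inverses, and these are simple.

**Lemma 6.** *Any two charts of level 0 are joined by a sequence of charts of level 0 in which consecutive charts have all but at most three rays in common.*

*Proof.* By Lemma 5 the two charts are joined by a path in $\mathcal X_0$. We modify this path in three steps.

*Step 1. Removal of the non-simple edges of positive level.* Let $(\Gamma,\beta)$ be such an edge. There is a nucleon $\nu$ not touched by $\beta$; if $\beta$ is a self-band of a nucleon, this follows from Lemma 1(c). Let $R$ be the region of $D\setminus(\Gamma\cup\beta)$ surrounding $\nu$. We choose a band $a$ in $R$, starting on $\nu$, as follows.

If $R$ is adjacent to a chord, let $a$ be an anchor. Otherwise $R$ is adjacent to $\beta$, and $\beta$ has no end on a chord. Then $\beta$ is either a self-band, or a band between two rays that produces two rays. In the first case each side of $\beta$ adjoins the segment between its ends. In the second case each side adjoins a segment of a ray lying between $\partial D$ and an end of $\beta$. Let $a$ end on this segment. Then on $\Gamma_a$ the band $\beta$ joins a nucleon to another component.

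Replace the edge by the path $\Gamma,\Gamma_a,\Gamma_{a\beta},\Gamma_\beta$. Its first and last edges are simple. The middle one is either simple or of lower level. By induction, we may assume that all non-simple edges have level 0.

*Step 2. Reduction to level at most 1.* Let $r\ge2$ be the maximal level on the path. By Lemma 2, the complex of anchors of a chart $\Gamma$ of level $r$ is connected. Adjacent anchors $a,b$ give a path $\Gamma_a,\Gamma_{ab},\Gamma_b$ of simple edges below level $r$.

A simple edge $(\Gamma,\beta)$ with both ends of level $r$ joins a nucleon to a ray or to a nucleon. Its band does not divide any region, and $\Gamma\cup\beta$ has an island. So $\Gamma$ and $\Gamma_\beta$ have a common anchor $a$ missing $\beta$. The edge $\Gamma_a,\Gamma_{a\beta}$ is then simple and of level $r-1$.

These two observations allow us to bypass all vertices of level $r$.

*Step 3.* The path now has level at most 1. Replace each of its charts of level 1 by the result of surgery along an anchor. An edge of level 0 changes at most two rays. Two anchors of one chart of level 1 give charts with $k-2$ common rays. An edge with both ends of level 1 joins the nucleon to a ray and keeps the other $k-3$ rays. ∎

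Let $I=\{i_1<\dots<i_k\}$. Let $R_I$ be the system of disjoint rays that join $w_{i_j}$ to $z_j$ outside the small circle through $q$ and $Z$.

Suppose that a chart has the rays $R_I$, and let $(X_1,\dots,X_k)$ be its factorization. Put $U_j=x_1x_2\cdots x_{i_j-1}$. The meridian of $z_j$, joined to $q$ along $\partial D$ and the ray, has monodromy
$$(X_1\cdots X_{j-1})\,X_j\,(X_1\cdots X_{j-1})^{-1}.$$
It takes $U_jo$ to $U_jx_{i_j}o$ and has exponent sum 1, so it equals $U_jx_{i_j}U_j^{-1}$. Induction on $j$ now gives $X_j=A_{i_j}x_{i_j}A_{i_j}^{-1}$. Hence the factorization is $W_I$, and $I$ is admissible.

Conversely, let $I$ be admissible. The letters outside $I$ define a closed path in the tree $T$. Its steps can be matched in pairs by successively cancelling backtracks. Join the matched points $w_i$ by disjoint chords missing $R_I$. This gives a chart $\Gamma_I$ of level 0 for $W_I$.

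The rays of any chart $\Gamma$ of level 0 for $\rho$ end at the points $w_i$, $i\in I$, for some $I$. A unique $g_\Gamma\in\mathbf B_k$ takes these rays to $R_I$, and then $g_\Gamma\rho=W_I$. This proves the first assertion of the theorem.

Now let $gW_I=W_J$. Apply Lemma 6 to the charts $\Gamma_I$ and $g^{-1}\Gamma_J$ for $\rho=W_I$. It expresses $g$ as a product of braids $f=g_{\Gamma'}g_\Gamma^{-1}$ for consecutive charts $\Gamma,\Gamma'$. Such a braid takes some $W_{I'}$ to some $W_{J'}$. It also takes the rays of $R_{I'}$ indexed by $I'\setminus P$ to the rays of $R_{J'}$ indexed by $J'\setminus Q$, where $I'\setminus P=J'\setminus Q$ and $|P|\le3$.

The braids $\pi_{I',P}$ and $\pi_{J',Q}$ take these two subsystems to one and the same system, which joins $\partial D$ to the last $k-|P|$ branch points outside the small circle. So $\pi_{J',Q}\,f\,\pi_{I',P}^{-1}$ preserves this system and therefore lies in $\mathbf B_{|P|}$. Thus $f$ is elementary. ∎

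## §4. Proof of Theorem 2

We use Brown's theorem [2]. Suppose that a group acts on a connected, simply connected 2-complex with finitely many orbits of cells. If the vertex stabilizers are finitely presented and the edge stabilizers are finitely generated, then the group is finitely presented.

The stabilizer $G$ of $\rho$ acts on $\mathcal X_0$, which is connected and simply connected by Lemma 5. We check the other hypotheses.

A given 1-manifold $\Gamma$ underlies only finitely many pairs consisting of a factorization of $X$ and a labelling. Indeed, if the $j$-th standard meridian crosses $\Gamma$ at $l$ points, then $X_j$ moves $o$ by at most $l$. Since $e(X_j)=1$, this leaves finitely many possibilities for $X_j$. The labelling is determined by finitely many labels, each at a bounded distance from $o$.

By Lemma 4, a cell of $\mathcal X_0$ is represented by a chart without loops and at most two bands. Up to homeomorphisms of $(D,Z)$ fixed on $\partial D$, there are finitely many such unlabelled graphs. A homeomorphism that identifies two labelled cells for $\rho$ belongs to $G$. By the previous paragraph, $G$ has finitely many orbits of cells. For the same reason, the stabilizer of a cell is commensurable with the stabilizer in $\mathbf B_k$ of the underlying graph.

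For a vertex, the latter group is the product, over the regions of the chart, of the groups $\mathbb Z^r\rtimes\mathbf B_r$. Here $r$ is the number of nucleons in the region, and $\mathbb Z^r$ is generated by the half-twists along them. This product is finitely presented.

For an edge, the stabilizer of the graph has a subgroup of finite index that fixes all edges of the graph. This subgroup is generated by the mapping class groups of the complementary planar regions, so it is finitely generated.

Thus $G$ is finitely presented. The assertion about $H(X)$ follows, because its components are aspherical and, by Theorem 1, finite in number. ∎

## §5. Proof of Theorem 3

By Theorem 1, the space $H=H(\Delta^2)$ is connected. We construct a finite covering $\tilde{\mathcal P}\to H$ such that $H_3(\tilde{\mathcal P};\mathbb Z/2)$ is infinite. This is impossible if $\pi_1(H)$ is of type $FP_3$. The mechanism, an infinite covering with infinitely many degenerate fibers, is similar to that of [3].

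Let $\mathcal P$ be the space of pairs of complex polynomials $(u(x),v(x))$ with $\deg u\le2$ and $\deg v\le3$, such that $f=v^2-u^3$ is monic of degree 6 and has simple roots. The next lemma is classical and goes back to Clebsch; see [4].

**Lemma 7.** *The map $(u,v)\mapsto f$ is a finite covering of the space of 6-point subsets of $\mathbb C$.*

*Proof.* Regard $u,v$ as binary forms of degrees 2 and 3. They are coprime, since $f$ has no multiple root. So $2v\dot v=3u^2\dot u$ implies $\dot u=\dot v=0$, and the map is a local homeomorphism. It remains to see that its fibers have constant finite cardinality.

Let $K$ be the canonical class of the genus two curve $y^2=f(x)$. The sections of $3K$ are the expressions $v-\lambda y$. If $v^2-f=u^3$, then $v-y$ has divisor $3E$, and $E-K$ is a point of order 3 of the Jacobian.

Conversely, each of the 80 points of order 3 is $E-K$ for a unique effective divisor $E$. The section with divisor $3E$ has $\lambda\ne0$, since $E$ is not invariant under the hyperelliptic involution. Normalizing $\lambda=1$ determines $v$. Then $v^2-f$ is a cube, and there are three choices of $u$. So every fiber has 240 points. ∎

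Identify $\mathbf B_3$ with $\pi_1(\mathbb C^2\setminus\{v^2=u^3\})$. The curve $\Phi=\{v^2-u^3=1\}$ is the Milnor fiber, and $\pi_1(\Phi)=\ker e$. The coefficients $(u_2,v_3)$ of $x^2$ in $u$ and of $x^3$ in $v$ define a map $\mathcal P\to\Phi$. Let $\tilde{\mathcal P}$ be the pullback of the universal covering $\tilde\Phi\to\Phi$.

A point of $\tilde{\mathcal P}$ determines a homomorphism $\pi_1(\mathbb C\setminus f^{-1}(0),+\infty)\to\mathbf B_3$, induced by $x\mapsto(u(x),v(x))$. The base points are matched by the limit $(u/x^2,v/x^3)\to(u_2,v_3)$ and by the chosen lift to $\tilde\Phi$. This homomorphism is a quasipositive factorization of $\Delta^2$. We obtain a morphism of coverings $\tilde{\mathcal P}\to H$.

Changing the lift by $g\in\ker e$ conjugates the factorization by $g$. The factors generate $\mathbf B_3$, because $H$ is connected, and $\ker e$ meets the center trivially. So different lifts give different factorizations. Hence $\tilde{\mathcal P}\to H$ is a finite covering.

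Consider the pairs
$$u=\sum_{i=1}^3\mu_i\prod_{j\ne i}(x-\xi_j),\qquad v=\sqrt{1+(\mu_1+\mu_2+\mu_3)^3}\ \prod_{i=1}^3(x-\xi_i), \tag{1}$$
where $\xi_1,\xi_2,\xi_3$ are distinct and the square root is the principal one. Where $\mu_1+\mu_2+\mu_3$ is close to $[0,\infty)$, the $\xi_i$ and $\mu_i$ are local coordinates on $\mathcal P$.

Let $Y\subset\mathcal P$ be the set of pairs (1) with all $\mu_i$ real and positive. It is a submanifold of real codimension 3, and it is closed in $\mathcal P$. Indeed, along a convergent sequence the $\xi_i$ and $\mu_i$ are bounded. If two of the $\xi_i$ collide, or some $\mu_i$ tends to zero, then the limits of $u$ and $v$ have a common root, and the limit is not in $\mathcal P$.

The set $Y$ lies over the properly embedded ray $\Lambda=\{(t,\sqrt{1+t^3}):t\ge0\}$ in $\Phi$. This ray has infinitely many disjoint lifts $\Lambda_s\subset\tilde\Phi$, indexed by the lifts $s$ of its initial point $(0,1)$. Let $Y_s\subset\tilde{\mathcal P}$ be the lift of $Y$ lying over $\Lambda_s$.

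Now fix the $\xi_i$ and let $|\mu_1|=|\mu_2|=|\mu_3|=\varepsilon$. For small $\varepsilon$ the pairs (1) belong to $\mathcal P$. To see this, substitute $x=\xi_i+\varepsilon^{3/2}\zeta$. Then $\varepsilon^{-3}f$ is close to $c\zeta^2-c'(\mu_i/\varepsilon)^3$, where $c,c'$ are nonzero constants. So $f$ has two simple roots near each $\xi_i$.

These pairs form a 3-torus lying over a small neighbourhood of $(0,1)$ in $\Phi$. Let $T_s$ be its lift lying near $s$. The torus $T_s$ meets $Y_s$ transversally at the single point $\mu_1=\mu_2=\mu_3=\varepsilon$, and it misses $Y_{s'}$ for $s'\ne s$. Therefore the classes $[T_s]\in H_3(\tilde{\mathcal P};\mathbb Z/2)$ are linearly independent. ∎
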